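\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\proj}{\mathbf P}
\newcommand{\Pone}{{\proj^1}}
\newcommand{\F}{\mathbf F}
\newcommand{\com}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\bd}{\mathbf d}
\newcommand{\mor}{\mathrm{Mor}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\adj}{\mathrm{adj}}
\newcommand{\rarr}{\rightarrow}
\newcommand{\bpf}{\noindent {\em Proof.} }
\newcommand{\epf}{\qed \vspace{+10pt}}

\begin{document}
\title{A Spectral Gap for the Quantum Schubert Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Each entry of the quantum multiplication table of a flag manifold is the
number of solutions to an enumerative problem.  This paper concerns the way
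these solutions are permuted when the reference flags move.  We prove that, in
the tropical limit, a random motion of the flags mixes the solutions at a rate
which does not depend on the problem, and we find this rate exactly.

The hyperquot scheme, on which the computations of Ciocan-Fontanine \cite{cf}
and Chen \cite{c} rest, is irreducible.  It follows that monodromy acts
transitively on the solutions.  The resulting Galois groups have been studied
by Harris \cite{h}, Vakil \cite{v}, and many others, cf.\ \cite{sy}.  Numerical
methods use this action to pass from one solution to the rest, and they are
analyzed under the hypothesis that random loops give random permutations
\cite{dh}.  Transitivity gives no such estimate.  It allows the solutions to
fall into two large groups with very few passages between them.

We show that there is no such bottleneck tropically.  Take reference flags over
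a valued field, with the valuations of their coordinates independent standard
Gaussians.  The valuations of the solutions then lie on a weighted fan, the
tropicalization of the incidence variety.  This fan carries a Gaussian measure
and an Ornstein--Uhlenbeck operator.  Our main result, Theorem \ref{gauss}, is
that {\it the spectral gap of this operator is exactly $1$}.  This is the gap
for a single Gaussian variable.  It is the same for every flag manifold, every
degree, and every choice of Schubert classes.  It is also the same for the
Galois closure of the problem, where all of the solutions are followed at once.
Theorem \ref{solutions} restates the result as an inequality for a uniformly
chosen solution.

Irreducibility is the only property of the hyperquot scheme that we use.  What
we prove is a sharp Gaussian Poincar\'e inequality on the tropicalization of
every irreducible variety, for every Euclidean metric.  This is a quantitative
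form of the theorem that such fans are connected through codimension one, see
\cite{cp} \cite{ms}, and \cite{my} for higher connectivity.

The proof rests on the Hodge index theorem.  The idea of reading an inequality
of Hodge type as a spectral gap goes back to Hilbert's work on Minkowski's
inequalities, and has been developed by Shenfeld and van Handel \cite{sv}.
Babaee and Huh \cite{bh} used the Hodge index theorem to restrict the Laplacian
of a two-dimensional tropical variety.  The case $N=2$ of our Main Proposition
is a continuous form of their condition, and for hypersurfaces it is the metric
graph inequality of \cite{sv}.  Hodge-type inequalities also underlie the
mixing theorem for matroids of Anari, Liu, Oveis Gharan, and Vinzant
\cite{alov}.  Our contribution is the inequality in all dimensions and
codimensions, with a constant independent of both, and its form for branched
covers.

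We note what is not proved here.  Hodges and Yin \cite{hy} have used valuations
of solutions to show that the classical structure constants are in
$\#\mathrm P$.  We do not obtain such a rule for the quantum constants, nor a
polynomial time approximation algorithm.  Our theorem bounds the time needed
for mixing, but not the cost of following the motion for that time.  We also
make no claim about paths of complex flags of a fixed size.

In sections \ref{gw} and \ref{trop}, we set up the enumerative problems and
their tropicalizations.  In section \ref{results}, we deduce the results from a
Main Proposition about spheres.  Section \ref{intersection} computes the
intersection numbers needed for its proof, which is given in section
\ref{mainprop}.  Other homogeneous spaces, moving marked points, and plane
curves are treated in section \ref{other}.

\section{Gromov--Witten problems}
\label{gw}

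Let $\F$ be a complete or partial flag manifold of $\com^n$, and let $\mor_\bd$
be the space of maps $\Pone\rarr\F$ of multidegree $\bd$.  It is an open
subscheme of the hyperquot scheme, and hence is smooth and irreducible
\cite{cf} \cite{c}.

Fix general points $t_1,\ldots,t_s\in\Pone$, and Schubert varieties
$\Omega_{w_1},\ldots,\Omega_{w_s}$ whose codimensions sum to $\dim\mor_\bd$.
Assume that the Gromov--Witten number
$\langle\Omega_{w_1},\ldots,\Omega_{w_s}\rangle_\bd$ is nonzero.  Define
$$Z=\{(f,g_1,\ldots,g_s)\in\mor_\bd\times GL_n^s:
f(t_j)\in g_j\Omega_{w_j}\mbox{ for }1\leq j\leq s\}.$$
Let $N=sn^2$, and let $y_1,\ldots,y_N$ be the entries of the matrices $g_j$.

\begin{lem}
\label{irred}
The variety $Z$ is irreducible of dimension $N$, and
$$[\com(Z):\com(y_1,\ldots,y_N)]=
\langle\Omega_{w_1},\ldots,\Omega_{w_s}\rangle_\bd.$$
\end{lem}
\bpf
For $x\in\F$, the map $GL_n\rarr\F$ given by $g\mapsto g^{-1}x$ is a locally
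trivial fibration with irreducible fibers.  So $\{g:x\in g\Omega_{w_j}\}$ is
irreducible, of the same codimension as $\Omega_{w_j}$.  The projection
$Z\rarr\mor_\bd$ is locally trivial, with fiber the product of these sets.
This gives the first statement.  By Kleiman's transversality theorem, the
general fiber of $Z\rarr GL_n^s$ is the reduced set of solutions.
\epf

Let $K$ be $\com(Z)$, or its Galois closure over $\com(y)$, or indeed any
finite extension of $\com(y)$.  Write $c=[K:\com(y)]$.  Choose nonzero elements
$z_1,\ldots,z_r$ which generate $K$ over $\com(y)$.  We may include among them
any finite list of nonzero rational functions of the solution that we wish to
observe.  Set $M=N+r$, and let
\begin{equation}
\label{X}
X\subset(\com^*)^M
\end{equation}
be the irreducible closed subvariety with generic point $(y,z)$.  Its
projection to $(\com^*)^N$ has degree $c$.  When $K=\com(Z)$, a point of a
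general fiber is a solution of the problem.  When $K$ is the Galois closure, it
is an ordering of all the solutions, taken from a fixed orbit of the Galois
group.

\section{Tropical varieties}
\label{trop}

\subsection{The Gaussian measure}
Let $X\subset(\com^*)^M$ be any irreducible closed subvariety of dimension
$N\geq1$.  Its tropicalization is the support of a rational fan $\Sigma$ in
$\R^M$, of pure dimension $N$.  Each maximal cone $\sigma$ has a positive
integer multiplicity $m_\sigma$, and these satisfy the balancing condition
\cite{ms}.

Fix an arbitrary inner product on $\R^M$.  For a rational cone $\tau$, let
$\Lambda_\tau$ be the lattice of integer points in its span, and let $v(\tau)$
be the covolume of this lattice.  Define the {\it Euclidean weight} of a
maximal cone by
$$w_\sigma=m_\sigma v(\sigma).$$
Let $\tau$ be a facet of $\sigma$, with inward unit normal $n_{\sigma/\tau}$.
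A vector of $\Lambda_\sigma$ which points into $\sigma$ and generates
$\Lambda_\sigma/\Lambda_\tau$ has normal component
$(v(\sigma)/v(\tau))\,n_{\sigma/\tau}$.  So the balancing condition at $\tau$
reads
\begin{equation}
\label{balance}
\sum_{\sigma\supset\tau}w_\sigma n_{\sigma/\tau}=0.
\end{equation}

Let $\gamma$ be the probability measure on $\Sigma$ whose density on $\sigma$,
with respect to Euclidean volume, is proportional to $w_\sigma e^{-|x|^2/2}$.
For a function $g$ on $\R^M$, we denote by $\nabla g$ the gradient of its
restriction to each maximal cone.

Let $S\subset\R^M$ be the unit sphere.  Let $\lambda$ be the image of $\gamma$
under $x\mapsto x/|x|$.  Its density on $\sigma\cap S$ is proportional to
$w_\sigma$.  We write $\nabla_S$ for the gradient along $\sigma\cap S$.  None
of these objects changes when $\Sigma$ is subdivided.

\subsection{Valuations of solutions}
\label{vals}
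Now let $X$ be as in (\ref{X}).  Write points of $\R^M$ as $x=(u,u')$ with
$u\in\R^N$, and let $\pi(x)=u$.  For each maximal cone $\sigma$, choose a basis
of $\Lambda_\sigma$, with corresponding coordinates $\xi\in\R^N$.  Then
$$x=(A_\sigma\xi,B_\sigma\xi)$$
for integer matrices $A_\sigma$ and $B_\sigma$, with $A_\sigma$ square.

Let $\K$ be the field of Hahn series over $\com$ with real exponents.  The
following is the transverse case of the lifting theorem of Osserman and Payne
\cite{op}, together with the multiplicity formula of Sturmfels and Tevelev
\cite{st}.

\begin{prop}
\label{lift}
Let $u\in\R^N$ lie outside a certain finite union of hyperplanes, and let
$\eta\in(\K^*)^N$ be general with valuation $u$.  Then each of the $c$ points
of $X(\K)$ over $\eta$ has its valuation in the interior of a cone $\sigma$
with $\det A_\sigma\neq0$.  Each such cone with $u\in\pi(\sigma)$ accounts for
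exactly $m_\sigma|\det A_\sigma|$ of these points.
\end{prop}

Choose $u$ from the standard Gaussian distribution, and then choose one of
these $c$ points uniformly.  Let $\nu$ be the law of its valuation.  By
Proposition \ref{lift}, on the cone $\sigma$ we have
\begin{equation}
\label{nu}
d\nu=\frac{m_\sigma(\det A_\sigma)^2}{c\,(2\pi)^{N/2}}\;
e^{-|A_\sigma\xi|^2/2}\,d\xi.
\end{equation}

\section{The results}
\label{results}

The following statement is proved in section \ref{mainprop}.  Here we derive
its consequences.

\vspace{+10pt}
\noindent{\bf Main Proposition.}
Let $X\subset(\com^*)^M$ be irreducible of dimension $N\geq2$.  For every inner
product on $\R^M$, and every smooth function $g$ on $S$,
$$(N-1)\,\Var_\lambda(g)\leq\int|\nabla_S\,g|^2\,d\lambda.$$

\begin{thm}
\label{gauss}
Let $X\subset(\com^*)^M$ be irreducible of dimension $N\geq1$.  For every inner
product on $\R^M$, and every Lipschitz function $g$ on $\R^M$,
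\begin{equation}
\label{poincare}
\Var_\gamma(g)\leq\int|\nabla g|^2\,d\gamma.
\end{equation}
Equality holds when $g$ is linear.
\end{thm}
\bpf
First let $g$ be smooth and bounded, with bounded gradient.  We use the
classical passage from large spheres to Gaussians.  The variety
$X\times(\com^*)^k$ is irreducible, with tropicalization $\Sigma\times\R^k$.
Give $\R^M\times\R^k$ the product inner product.  The corresponding measure
$\lambda$ is the law of
$$(x,\zeta)/\sqrt{|x|^2+|\zeta|^2},$$
where $x$ has law $\gamma$, and $\zeta$ is an independent standard Gaussian
vector in $\R^k$.

Apply the Main Proposition to the function $(p,p')\mapsto g(\sqrt k\,p)$.  Its
gradient along the sphere is at most its gradient along the cone.  Setting
$\rho_k=\sqrt{k/(|x|^2+|\zeta|^2)}$, we get
$$(N+k-1)\,\Var\bigl(g(\rho_kx)\bigr)\leq
k\,\mathbb E\,|\nabla g|^2(\rho_kx).$$
As $k\rarr\infty$, $\rho_k$ tends to $1$ in probability, and $\rho_kx$ lies in
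the same cone as $x$.  Bounded convergence gives (\ref{poincare}).

A Lipschitz function $g$ is the limit in $L^2(\gamma)$ of its truncated
mollifications $g_k$, whose gradients are uniformly bounded.  On each cone,
$\nabla g_k$ then converges weakly to $\nabla g$.  By Mazur's lemma, suitable
convex combinations of the $g_k$ converge strongly together with their
gradients.  So (\ref{poincare}) holds for $g$.

Finally, let $\ell$ be linear and $g$ affine.  Integrate by parts on each cone.
The boundary terms on a facet $\tau$ sum to a multiple of
$\ell(\sum w_\sigma n_{\sigma/\tau})$, which is zero by (\ref{balance}).
Hence
\begin{equation}
\label{eigen}
\int\langle\nabla\ell,\nabla g\rangle\,d\gamma=\int\ell\,g\,d\gamma.
\end{equation}
Taking $g=1$ and then $g=\ell$ gives equality in (\ref{poincare}).
\epf

The form $\int|\nabla g|^2d\gamma$ on Lipschitz functions is closable, since it
is closable on each open cone.  Let $L$ be the nonnegative self-adjoint
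operator on $L^2(\gamma)$ defined by its closure.  Inside a cone, $L$ is the
Ornstein--Uhlenbeck operator $-\Delta+x\cdot\nabla$.  Informally, its diffusion
leaves a wall by entering an adjacent cone $\sigma$ with probability
proportional to $w_\sigma$.

\begin{cor}
\label{mixing}
For every Gromov--Witten problem, and for its Galois closure, the spectral gap
of $L$ is exactly $1$.  In particular, for any probability density
$h\in L^2(\gamma)$,
$$\|e^{-tL}h-1\|_{L^2(\gamma)}\leq e^{-t}\,\|h-1\|_{L^2(\gamma)}.$$
\end{cor}
\bpf
By Lemma \ref{irred}, Theorem \ref{gauss} applies to the variety (\ref{X}).  It
says that $L\geq1$ on the orthogonal complement of the constants, and that
this bound is attained.  The estimate follows from the spectral theorem.
\epf

The measure $\gamma$ depends on a metric for the auxiliary coordinates $z$.  We
now remove this dependence.  Write $\adj(A)$ for the adjugate of a matrix $A$,
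and $\partial_\xi g$ for the column of partial derivatives of $g$ in the
coordinates of section \ref{vals}.

\begin{thm}
\label{solutions}
Let $\nu$ be the law of the valuation of a uniformly chosen solution, as in
(\ref{nu}).  For every compactly supported Lipschitz function $g$ on $\R^M$,
$$\Var_\nu(g)\leq\frac1{c\,(2\pi)^{N/2}}\sum_\sigma m_\sigma\int_\sigma
\bigl|\adj(A_\sigma)^T\partial_\xi g\bigr|^2\,e^{-|A_\sigma\xi|^2/2}\,d\xi.$$
\end{thm}
\bpf
Apply Theorem \ref{gauss} with the inner product $|u|^2+\epsilon^2|u'|^2$.  The
Gram matrix of the basis of $\Lambda_\sigma$ is
$$G=A_\sigma^TA_\sigma+\epsilon^2B_\sigma^TB_\sigma.$$
We have $v(\sigma)=\sqrt{\det G}$, and Euclidean volume is
$\sqrt{\det G}\,d\xi$.  So, with $C_\epsilon$ the normalizing constant,
\begin{eqnarray*}
d\gamma&=&C_\epsilon^{-1}\,m_\sigma\det G\;e^{-\xi^TG\xi/2}\,d\xi,\\
|\nabla g|^2\,d\gamma&=&C_\epsilon^{-1}\,m_\sigma\,
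(\partial_\xi g)^T\adj(G)\,(\partial_\xi g)\;e^{-\xi^TG\xi/2}\,d\xi.
\end{eqnarray*}
The contribution of $\sigma$ to $C_\epsilon$ is at most
$m_\sigma(2\pi)^{N/2}\sqrt{\det G}$.  This tends to zero with $\epsilon$ when
$\det A_\sigma=0$.  On the other cones, dominated convergence and Proposition
\ref{lift} show that $C_\epsilon\rarr c\,(2\pi)^{N/2}$, and that $\gamma$ tends
to $\nu$ in total variation.  Thus $\Var_\gamma(g)\rarr\Var_\nu(g)$.

We also have $\adj(G)\rarr\adj(A_\sigma)\adj(A_\sigma)^T$.  Since $g$ has
compact support, we may pass to the limit on the right side of
(\ref{poincare}).
\epf

The terms in Theorem \ref{solutions} have a simple meaning.  The cones with
$\det A_\sigma\neq0$ together contribute $\int|\partial_ug|^2d\nu$, which
measures how $g$ changes as a solution follows the flags.  A cone with
$A_\sigma$ of rank $N-1$ lies over a wall in $\R^N$.  It is a union of tropical
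paths along which the solution can move while $u$ stays fixed, and only the
derivative of $g$ along these paths appears.  The remaining cones contribute
nothing.

The balancing condition alone does not imply these results.  Let $\Sigma$ be
the union of two complementary coordinate planes in $\R^4$, which is the
tropicalization of a reducible surface.  A point in the plane has capacity
zero.  So the function equal to $1$ on one plane and $-1$ on the other is a
limit of Lipschitz functions whose energies tend to zero.

\section{Intersection numbers on a tropical variety}
\label{intersection}

\subsection{The Hodge index theorem}
By a {\it piecewise linear function} we mean a continuous function on $\R^M$
which is linear, with rational coefficients, on each cone of a complete
rational fan.  Refine the fan so that its toric variety is smooth and
projective.  The function $a$ then gives a $\Q$-divisor
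$D_a=\sum_\rho a(e_\rho)D_\rho$, where $e_\rho$ is the primitive generator of
the ray $\rho$.  This divisor is nef when $a$ is convex.  With $\overline X$
the closure of $X$, define
$$I(a_1,\ldots,a_N)=\deg\bigl(D_{a_1}\cdots D_{a_N}\cap[\overline X]\bigr).$$
By the projection formula, this does not depend on the refinement.

We use two standard facts.  The first is the Hodge index theorem, and it is
the only place where irreducibility enters.  It reduces to the case of a smooth
surface by resolving $\overline X$, approximating $D_h$ by ample classes, and
applying Bertini's theorem, cf.\ \cite{l}.

\begin{prop}
\label{hodge}
Let $X$ be irreducible, $N\geq2$, and $h$ convex and piecewise linear.  Then
the form $(a,b)\mapsto I(a,b,h,\ldots,h)$ is not positive definite on any
two-dimensional space of piecewise linear functions.
\end{prop}

The second fact computes $I$ from the fan \cite{fs} \cite{ar} \cite{k}.  We
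state it in terms of Euclidean weights.  Let $\Phi$ be a balanced weighted
rational fan, subdivided so that $a$ agrees with a linear function $a_\sigma$
on each cone $\sigma$.  The {\it corner locus} $a\cdot\Phi$ is the codimension
one skeleton of $\Phi$, with Euclidean weights
\begin{equation}
\label{corner}
w_\tau=\sum_{\sigma\supset\tau}w_\sigma\,a_\sigma(n_{\sigma/\tau}).
\end{equation}
This is the formula of \cite{ar}, multiplied by $v(\tau)$.

\begin{prop}
\label{tropical}
The fan $a\cdot\Phi$ is balanced, and $I(a_1,\ldots,a_N)$ is the weight of the
origin in $a_1\cdots a_N\cdot\Sigma$.
\end{prop}

\subsection{Two-dimensional fans}
A two-dimensional cone meets $S$ in an arc.  We parametrize it by arc length
$\theta$, and denote derivatives in $\theta$ by primes.

\begin{lem}
\label{arcs}
Let $\Phi$ be a balanced two-dimensional fan.  The weight of the origin in
$b\cdot a\cdot\Phi$ is
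$$\sum_\sigma w_\sigma\int_{\sigma\cap S}(ab-a'b')\,d\theta.$$
\end{lem}
\bpf
Subdivide so that $a$ and $b$ are linear on each cone.  Let $p_\tau$ be the
unit vector on the ray $\tau$.  Applying (\ref{corner}) twice, the weight of
the origin is
$$\sum_\sigma w_\sigma\sum_{\tau\subset\sigma}
b(p_\tau)\,a_\sigma(n_{\sigma/\tau}).$$
On each arc $a''=-a$, so that $ab-a'b'=-(a'b)'$.  The inward derivative of $a$
at the endpoint $p_\tau$ is $a_\sigma(n_{\sigma/\tau})$.  Hence the integral
over the arc equals the inner sum.
\epf

\subsection{Linear sections}
Fix piecewise linear functions $a$ and $b$, and subdivide $\Sigma$ so that they
are linear on its cones.  Call a list of linear forms {\it generic} if any $j$
of them, with $j\leq N-2$, have rank $\min(j,\dim\tau)$ on the span of every
cone $\tau$ of $\Sigma$.

For a generic list $\underline\ell=(\ell_1,\ldots,\ell_{N-2})$, let $H$ be the
common kernel.  Let $J_\sigma(\underline\ell)$ be the norm of the restriction
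of $\ell_1\wedge\cdots\wedge\ell_{N-2}$ to the span of $\sigma$.  Define
\begin{equation}
\label{P}
P_{a,b}(\underline\ell)=2^{N-2}\sum_\sigma w_\sigma J_\sigma(\underline\ell)
\int_{\sigma\cap H\cap S}(ab-a'b')\,d\theta.
\end{equation}
This function is continuous on the set of generic lists, which is open and of
full measure.  It is bounded when the $\ell_i$ lie in the unit ball.

\begin{lem}
\label{slice}
If $\underline\ell$ is generic and rational, then
$$I(a,b,|\ell_1|,\ldots,|\ell_{N-2}|)=P_{a,b}(\underline\ell).$$
\end{lem}
\bpf
By (\ref{balance}), the corner locus $|\ell_1|\cdot\Sigma$ has weight zero away
from $\ker\ell_1$.  By genericity, $\ker\ell_1$ contains no cone of dimension
$N$ or $N-1$.  So each maximal cone of the corner locus is of the form
$\sigma\cap\ker\ell_1$, and it cuts a single cone $\sigma$ in two.  On each
side, the normal derivative of $|\ell_1|$ is the norm of $\ell_1$ on the span
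of $\sigma$.  By (\ref{corner}), the weight is $2w_\sigma$ times this norm.

Repeat this with $\ell_2,\ldots,\ell_{N-2}$.  By the Gram--Schmidt process, the
product of the successive norms is $J_\sigma(\underline\ell)$.  We obtain the
two-dimensional fan $\Sigma\cap H$, with weights
$2^{N-2}w_\sigma J_\sigma(\underline\ell)$.  Proposition \ref{tropical} and
Lemma \ref{arcs} give the result.
\epf

\section{Proof of the Main Proposition}
\label{mainprop}

For Lipschitz functions $a$ and $b$ on $S$, define
$$Q(a,b)=\int\Bigl(ab-\frac{\langle\nabla_S\,a,\nabla_S\,b\rangle}{N-1}\Bigr)
\,d\lambda.$$
We show that $Q$ is, up to a constant, a limit of the forms in Proposition
\ref{hodge}.  The first step is a formula of Crofton type.

\begin{lem}
\label{crofton}
Let $\ell_1,\ldots,\ell_{N-2}$ be independent and uniformly distributed in the
unit ball of $(\R^M)^*$.  There is a constant $\kappa>0$, independent of the
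piecewise linear functions $a$ and $b$, such that
$$\mathbb E\,P_{a,b}(\underline\ell)=\kappa\,Q(a,b).$$
\end{lem}
\bpf
Let $V$ be the span of a maximal cone $\sigma$.  Almost surely, $V\cap H$ is a
plane.  Define a measure on orthonormal pairs $(p,e)$ in $V$ as follows.
Weight $\underline\ell$ by $J_\sigma(\underline\ell)$, choose $p$ on the circle
$V\cap H\cap S$ according to arc length, and let $e$ be either unit tangent to
the circle at $p$, with probability $1/2$.

The restrictions of the $\ell_i$ to $V$ have a joint law which is invariant
under the orthogonal group of $V$.  So the measure on pairs is also invariant.
Its total mass is positive and depends only on $N$ and $M$.  Therefore $p$ is
uniform on $V\cap S$, and given $p$, the vector $e$ is uniform on the unit
sphere of the $(N-1)$-dimensional space $V\cap p^\perp$.  The average of
$$a'b'=\langle\nabla_S\,a,e\rangle\langle\nabla_S\,b,e\rangle$$
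over $e$ is $\langle\nabla_S\,a,\nabla_S\,b\rangle/(N-1)$.  Now integrate over
$p\in\sigma\cap S$, multiply by $w_\sigma$, and sum over $\sigma$.
\epf

\begin{lem}
\label{limit}
The form $Q$ is not positive definite on any two-dimensional space of
piecewise linear functions.
\end{lem}
\bpf
Fix such a space $W$, and subdivide $\Sigma$ so that its members are linear on
each cone.  Take a sequence of linear forms which is equidistributed in the
open unit ball.  Perturb its $i$th term by less than $1/i$, to obtain a generic
sequence of rational forms $\ell_1,\ell_2,\ldots$ in the ball.  This is
possible because each term must avoid only finitely many proper subspaces.  Set
$$h_k=\frac1k\sum_{i=1}^k|\ell_i|.$$
This function is convex and piecewise linear.

For $a,b\in W$, expand $I(a,b,h_k,\ldots,h_k)$ by multilinearity.  The divisor
of $|\ell_i|$ is pulled back from $\Pone$, so its square is zero.  Thus the
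terms with a repeated index vanish, and Lemma \ref{slice} gives
$$I(a,b,h_k,\ldots,h_k)=\frac1{k^{N-2}}
\sum_{i_1,\ldots,i_{N-2}\ \mathrm{distinct}}
P_{a,b}(\ell_{i_1},\ldots,\ell_{i_{N-2}}).$$
The function $P_{a,b}$ is bounded and almost everywhere continuous, and the
proportion of index lists with a repetition tends to zero.  So the right side
tends to $\mathbb E\,P_{a,b}$, which is $\kappa\,Q(a,b)$ by Lemma
\ref{crofton}.

If $Q$ were positive definite on $W$, the same would hold for
$I(\cdot,\cdot,h_k,\ldots,h_k)$ with $k$ large.  This contradicts Proposition
\ref{hodge}.
\epf

Next we pass to smooth functions.  Extend a smooth function $g$ on $S$ to the
function $|x|\,g(x/|x|)$ on $\R^M$.  Give the boundary of the cube $[-1,1]^M$
its standard triangulation of mesh $1/k$.  Round the values at the vertices to
rational numbers, with error at most $1/k^2$, and interpolate linearly on the
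cones over the simplices.  The resulting piecewise linear functions converge to
$g$ in the Lipschitz norm on $S$, and $Q$ is continuous in this norm.  Since
positive definiteness is an open condition, Lemma \ref{limit} also holds for
smooth functions.

Now let $g$ be smooth.  Subtracting a constant, we may assume that
$\int g\,d\lambda=0$.  Then $Q(1,1)=1$ and $Q(1,g)=0$.  Since $Q$ is not
positive definite on a plane containing $1$ and $g$, we have $Q(g,g)\leq0$.
That is,
$$(N-1)\int g^2\,d\lambda\leq\int|\nabla_S\,g|^2\,d\lambda.$$
This proves the Main Proposition, and with it Theorems \ref{gauss} and
\ref{solutions}.
\epf

\section{Other enumerative problems}
\label{other}

\subsection{Homogeneous spaces and moving points}
Let $G/P$ be any projective homogeneous space, with $G$ connected and
semisimple.  The space of genus zero stable maps to $G/P$ of a given degree is
irreducible \cite{kp} \cite{t}.  So the proof of Lemma \ref{irred} applies to
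$G/P$, whether the marked points are fixed or are allowed to move.  For
$y_1,\ldots,y_N$ we take any birational coordinates on $G^s$.  Corollary
\ref{mixing} and Theorem \ref{solutions} therefore hold for every nonzero genus
zero Gromov--Witten invariant of $G/P$ with Schubert insertions, including
those of the big quantum ring.

\subsection{Plane curves}
For $\proj^2$ the fan can be written down.  Consider rational curves of degree
$d$ through $s=3d-1$ points.  Label the $3d$ points where the curve meets the
coordinate lines, and let $y$ consist of the $N=2s$ coordinates of the images
of the marked points.  The solutions form the irreducible variety
$M_{0,s+3d}\times(\com^*)^2$.  Take for $z$ a set of generators of its group of
units modulo constants.

Then $\Sigma$ is the moduli fan of labelled rational tropical plane curves of
degree $d$, with all $m_\sigma=1$ \cite{gkm}.  The number $|\det A_\sigma|$ is
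Mikhalkin's multiplicity \cite{m} \cite{gm}.  So $\nu$ is obtained by choosing
$3d-1$ independent Gaussian points in $\R^2$, and then choosing a tropical
curve through them with probability proportional to its multiplicity.  Gathmann
and Markwig \cite{gm} showed that the total multiplicity is unchanged when the
points cross a wall.  Theorem \ref{solutions} shows that the same wall
crossings, together with the paths over the walls, satisfy a Poincar\'e
inequality with constant $1$ in every degree.

\begin{thebibliography}{ALOV}

\bibitem[AR]{ar} L. Allermann and J. Rau, {\em First steps in tropical
intersection theory}, Math. Z. {\bf 264} (2010).

\bibitem[ALOV]{alov} N. Anari, K. Liu, S. Oveis Gharan, and C. Vinzant, {\em
Log-concave polynomials II: high-dimensional walks and an FPRAS for counting
bases of a matroid}, Ann. of Math. {\bf 199} (2024).

\bibitem[BH]{bh} F. Babaee and J. Huh, {\em A tropical approach to a
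generalized Hodge conjecture for positive currents}, Duke Math. J. {\bf 166}
(2017).

\bibitem[CP]{cp} D. Cartwright and S. Payne, {\em Connectivity of
tropicalizations}, Math. Res. Lett. {\bf 19} (2012).

\bibitem[C]{c} L. Chen, {\em Quantum cohomology of flag manifolds}, Adv. Math.
{\bf 174} (2003).

\bibitem[CF]{cf} I. Ciocan-Fontanine, {\em On quantum cohomology rings of
partial flag varieties}, Duke Math. J. {\bf 98} (1999).

\bibitem[D+]{dh} T. Duff, C. Hill, A. Jensen, K. Lee, A. Leykin, and J.
Sommars, {\em Solving polynomial systems via homotopy continuation and
monodromy}, IMA J. Numer. Anal. {\bf 39} (2019).

\bibitem[FS]{fs} W. Fulton and B. Sturmfels, {\em Intersection theory on toric
varieties}, Topology {\bf 36} (1997).

\bibitem[GKM]{gkm} A. Gathmann, M. Kerber, and H. Markwig, {\em Tropical fans
and the moduli spaces of tropical curves}, Compos. Math. {\bf 145} (2009).

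\bibitem[GM]{gm} A. Gathmann and H. Markwig, {\em The numbers of tropical plane
curves through points in general position}, J. Reine Angew. Math. {\bf 602}
(2007); {\em Kontsevich's formula and the WDVV equations in tropical geometry},
Adv. Math. {\bf 217} (2008).

\bibitem[H]{h} J. Harris, {\em Galois groups of enumerative problems}, Duke
Math. J. {\bf 46} (1979).

\bibitem[HY]{hy} R. Hodges and H. Yin, {\em The weight of three flags},
arXiv:2612.45309.

\bibitem[K]{k} E. Katz, {\em Tropical intersection theory from toric
varieties}, Collect. Math. {\bf 63} (2012).

\bibitem[KP]{kp} B. Kim and R. Pandharipande, {\em The connectedness of the
moduli space of maps to homogeneous spaces}, in Symplectic Geometry and Mirror
Symmetry, World Scientific, 2001.

\bibitem[L]{l} R. Lazarsfeld, {\em Positivity in Algebraic Geometry I},
Springer, 2004.

\bibitem[MS]{ms} D. Maclagan and B. Sturmfels, {\em Introduction to Tropical
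Geometry}, Amer. Math. Soc., 2015.

\bibitem[MY]{my} D. Maclagan and J. Yu, {\em Higher connectivity of
tropicalizations}, Math. Ann. {\bf 384} (2022).

\bibitem[M]{m} G. Mikhalkin, {\em Enumerative tropical algebraic geometry in
$\R^2$}, J. Amer. Math. Soc. {\bf 18} (2005).

\bibitem[OP]{op} B. Osserman and S. Payne, {\em Lifting tropical
intersections}, Doc. Math. {\bf 18} (2013).

\bibitem[SvH]{sv} Y. Shenfeld and R. van Handel, {\em Mixed volumes and the
Bochner method}, Proc. Amer. Math. Soc. {\bf 147} (2019); {\em The extremals of
Minkowski's quadratic inequality}, Duke Math. J. {\bf 171} (2022).

\bibitem[SY]{sy} F. Sottile and T. Yahl, {\em Galois groups in enumerative
geometry and applications}, arXiv:2108.07905.

\bibitem[ST]{st} B. Sturmfels and J. Tevelev, {\em Elimination theory for
tropical varieties}, Math. Res. Lett. {\bf 15} (2008).

\bibitem[T]{t} J. F. Thomsen, {\em Irreducibility of
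$\overline M_{0,n}(G/P,\beta)$}, Internat. J. Math. {\bf 9} (1998).

\bibitem[V]{v} R. Vakil, {\em Schubert induction}, Ann. of Math. {\bf 164}
(2006).

\end{thebibliography}
\end{document}
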